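\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Ollivier Ricci-flow on weighted graphs without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bai, Lin, Lu, Wang and Yau that the
normalized Ollivier-Lin-Lu-Yau Ricci flow on a weighted graph has a unique
solution for all time. The proof works directly with the definition of the
curvature, and uses neither Kantorovich duality nor a limit-free formula. It
also shows that the edge deletion allowed in their theorem never occurs at a
positive time, and that long-time existence holds without any deletion.
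\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{Ham} evolves a Riemannian metric by the equation
$\partial_t g=-2\,\mathrm{Ric}$. Ollivier \cite{Oll} defined a Ricci curvature
for metric spaces by comparing the distance between two points with the cost of
transporting a random step from one onto a random step from the other, and he
proposed a corresponding flow. On a graph, this flow shortens positively curved
edges and lengthens negatively curved ones. Ni, Lin, Luo and Gao \cite{NLLG}
turned its discrete time version into a method for finding communities in
networks.

Bai, Lin, Lu, Wang and Yau \cite{BLLWY} studied the continuous time flow
\begin{equation}\label{eq:intro}
\frac{dw_e}{dt}=-\kappa_e w_e+w_e\sum_{h\in E}\kappa_h w_h ,
\end{equation}
where $w_e$ is the weight of the edge $e$ and $\kappa_e$ is its Lin-Lu-Yau
curvature \cite{LLY}. Their main theorem says that \eqref{eq:intro} has a unique
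solution for all $t\ge0$, under the rule that an edge is deleted once it is
longer than the distance between its ends. A proof has to answer two questions.
\begin{enumerate}
\item Why is $\kappa_e$, a limit of optimal values of linear programs, locally
Lipschitz in the weights?
\item What controls the solution if an edge ceases to be a shortest path?
\end{enumerate}

For the first question, \cite{BLLWY} uses the Laplacian formula of M\"unch and
Wojciechowski \cite{MW} and three lemmas on adjusting $1$-Lipschitz functions.
Ma and Yang \cite{MY1} follow the same route. Related Lipschitz estimates were
obtained by Fathi and Lakzian \cite{FL} and, for a random walk that does not
depend on the weights, by Bai, Liu and Lai \cite{BLL}. The simplest earlier
proof that we know is due to Liu and Yang \cite{LY}. From duality,
complementary slackness and a linearity lemma, they deduce that $\kappa$ is
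twice the Ollivier curvature with idleness $1/2$. They then apply a Lipschitz
estimate for the transportation distance, which Ma and Yang \cite{MY2} proved by
rescaling optimal dual functions.

The second question has been handled by deleting edges \cite{BLLWY,BLL,LY} or by
changing the equation \cite{MY1,MY2}. It is left open in \cite{BLLWY} whether the
flow can make an edge too long, and \cite{MY1} points out that the available
bounds do not exclude a blow-up in finite time if such edges are kept.

We answer each question with one elementary fact. First, two walkers of idleness
$\alpha$, however they are coupled, both stay put except with probability at
most $2(1-\alpha)$. This bound is also the starting point of \cite{LY}; see
\cite{CK} for the threshold $1/2$ on combinatorial graphs and \cite{MW,BHLY} for
related transport formulas. We observe that it gives the Lipschitz estimate at
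once, uniformly in $\alpha$, so that all the intermediate results just listed
can be omitted. Second, the curvature of a pair of vertices is at least the
length-weighted average curvature along a shortest path between them. This is
the familiar argument of \cite[Proposition 19]{Oll} and \cite[Lemma 2.3]{LLY}.
We use it to show that the ratio of the weight of an edge to the distance
between its ends never increases along the flow. To our knowledge this
monotonicity is new. It leaves no surgery to analyze after time $0$.

Section \ref{sec:notation} contains the definitions and the curvature estimates.
Section \ref{sec:flow} describes the flow and proves the main result,
Theorem \ref{thm:main}.

\section{Notations and lemmas}\label{sec:notation}

Throughout, $G=(V,E)$ is a finite connected simple graph with at least one edge,
and $w\in\Omega:=(0,\infty)^E$ is a vector of weights. A path $P$ has length
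$\ell_P=\sum_{h\in P}w_h$, and $d(x,y)$ is the least length of a path from $x$ to
$y$. For an edge $e=xy$ we write $d_e=d(x,y)$, so that $d_e\le w_e$. We also put
\[
S=\sum_{e\in E}w_e,\qquad D=\max_{u,v\in V}d(u,v)\le S .
\]

\begin{definition}
Let $\mu,\nu$ be probability distributions on $V$. A \emph{coupling} of $\mu$ and
$\nu$ is a probability distribution $A$ on $V\times V$ with marginals $\mu$ and
$\nu$. The \emph{transportation distance} $W(\mu,\nu)$ is the minimum of
$\sum_{u,v}A(u,v)d(u,v)$ over all such $A$.
\end{definition}

We need two standard properties of $W$. It satisfies the triangle inequality:
couplings $A$ of $\mu,\nu$ and $B$ of $\nu,\xi$ combine into the coupling
$\sum_{v:\,\nu(v)>0}A(u,v)B(v,z)/\nu(v)$ of $\mu,\xi$, which costs at most the
sum of their costs. Also $W(\mu,\nu)\le D\|\mu-\nu\|_1$, because the common mass
of $\mu$ and $\nu$ may be left in place.

\begin{definition}[\cite{Oll,LLY,BLLWY}]
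Fix a function $\gamma:(0,\infty)\to(0,\infty)$. For $x\in V$, let $\mu_x$ be the
probability distribution on the neighbors of $x$ with $\mu_x(z)$ proportional to
$\gamma(w_{xz})$, and let $\mu_x^\alpha=\alpha\delta_x+(1-\alpha)\mu_x$. For
$x\ne y$ and $0\le\alpha<1$ put
\[
K_\alpha(x,y)=\frac{d(x,y)-W(\mu_x^\alpha,\mu_y^\alpha)}{1-\alpha}.
\]
The \emph{Lin-Lu-Yau curvature} is
$\kappa(x,y)=\lim_{\alpha\to1}K_\alpha(x,y)/d(x,y)$. For an edge $e=xy$ we write
$\kappa_e=\kappa(x,y)$.
\end{definition}

The limit exists as in \cite{LLY}. Mixing couplings shows that the numerator of
$K_\alpha$ is concave in $\alpha$, and it vanishes at $\alpha=1$. So $K_\alpha$
is nondecreasing in $\alpha$, and the next proof shows that it is bounded.

\begin{lemma}\label{lem:curv}
Let $x\ne y$ be vertices.
\begin{enumerate}
\item[(a)] $-2D/d(x,y)\le\kappa(x,y)\le2$.
\item[(b)] If $\gamma$ is locally Lipschitz, then $\kappa(x,y)$ is a locally
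Lipschitz function of $w\in\Omega$.
\item[(c)] If $P$ is a shortest path from $x$ to $y$, then
$\sum_{h\in P}\kappa_hw_h\le\kappa(x,y)\,\ell_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{eq:max}
K_\alpha(x,y)=\max_A\sum_{(u,v)\ne(x,y)}\frac{A(u,v)}{1-\alpha}\,
\bigl[d(x,y)-d(u,v)\bigr],
\end{equation}
where $A$ runs over the couplings of $\mu_x^\alpha$ and $\mu_y^\alpha$; the
omitted term is zero. Each of the events $u\ne x$ and $v\ne y$ has $A$-mass
$1-\alpha$. Hence \emph{the coefficients $A(u,v)/(1-\alpha)$ in \eqref{eq:max}
add up to at most $2$.}

(a) Every bracket in \eqref{eq:max} lies between $-D$ and $d(x,y)$, so
$-2D\le K_\alpha(x,y)\le 2d(x,y)$.

(b) Let $\tilde w\in\Omega$, and mark its associated quantities with a tilde.
No path length, and so no distance, differs by more than
$\varepsilon=\|w-\tilde w\|_1$ between $w$ and $\tilde w$. Replacing $d$ by
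$\tilde d$ in \eqref{eq:max}, with the marginals fixed, therefore changes the
maximum by at most $4\varepsilon$. Next replace the marginals by
$\tilde\mu_x^\alpha$ and $\tilde\mu_y^\alpha$. By the triangle inequality for
$\tilde W$, the further change is at most
$\bigl(\tilde W(\mu_x^\alpha,\tilde\mu_x^\alpha)
+\tilde W(\mu_y^\alpha,\tilde\mu_y^\alpha)\bigr)/(1-\alpha)$.
Since $\mu_z^\alpha-\tilde\mu_z^\alpha=(1-\alpha)(\mu_z-\tilde\mu_z)$ for every
vertex $z$, we get
\[
|K_\alpha(x,y)-\tilde K_\alpha(x,y)|\le
4\varepsilon+\tilde D\bigl(\|\mu_x-\tilde\mu_x\|_1+\|\mu_y-\tilde\mu_y\|_1\bigr).
\]
The right side does not involve $\alpha$, and $\mu_x,\mu_y$ are locally Lipschitz
in $w$. Letting $\alpha\to1$, we see that $\kappa(x,y)d(x,y)$ is locally
Lipschitz. So is the positive function $d(x,y)$, and hence so is their quotient.

(c) Along $P$ the distance $d$ is additive and $W$ is subadditive, so
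$\sum_{uv\in P}K_\alpha(u,v)\le K_\alpha(x,y)$. Let $\alpha\to1$, and note that
$d_h=w_h$ for $h\in P$ and $d(x,y)=\ell_P$.
\end{proof}

\section{Continuous Ricci flow process}\label{sec:flow}

As in \cite{BLLWY}, assume that $\gamma$ is Lipschitz on $[\delta,1]$ for every
$\delta\in(0,1)$. The normalized Ricci flow is the system
\begin{equation}\label{eq:flow}
w_e'=(\lambda-\kappa_e)\,w_e\quad(e\in E),\qquad
\lambda=\sum_{h\in E}\kappa_hw_h,\qquad w(0)=X_0,
\end{equation}
and a solution is a differentiable curve in $\Omega$ that satisfies it. The
process of \cite{BLLWY} starts from total weight $1$ and obeys the following
exit condition.
\begin{quote}
(I) If $w_e>d_e$ for some edge $e$, delete $e$ and restart the flow on the
remaining graph.
\end{quote}
After a deletion the weights may be kept, or rescaled to total weight $1$. We
cover both conventions by allowing any total weight at most $1$. The clustering
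algorithm of \cite{BLLWY} has a second exit condition, which contracts short
edges and is not part of their existence theorem.

\subsection{Existence and uniqueness of the solution}

Part (2) of the following theorem contains the main theorem of \cite{BLLWY}
(Theorem 3 in the arXiv version).

\begin{theorem}\label{thm:main}
Let $X_0\in\Omega$ have total weight at most $1$.
\begin{enumerate}
\item With no edge deleted, the system \eqref{eq:flow} has a unique solution for
all $t\in[0,\infty)$.
\item With exit condition {\rm(I)} enforced, the process also has a unique
solution for all $t\in[0,\infty)$. The only edges ever deleted are those with
$w_e>d_e$ at time $0$.
\end{enumerate}
\end{theorem}

The proof needs one lemma about the flow.

\begin{lemma}\label{lem:ratio}
Let $w(t)$ be a differentiable curve in $\Omega$ with
$w_h'=(\lambda-\kappa_h)w_h$ for all $h\in E$, where $\lambda$ is any function of
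$t$. Then $r_e=w_e/d_e$ is nonincreasing for every edge $e$.
\end{lemma}

\begin{proof}
We have $r_e=\max_P w_e/\ell_P$, where $P$ runs over the finitely many paths
joining the ends of $e$. If $P$ attains the maximum at time $t$, then it is a
shortest path, and at that time Lemma \ref{lem:curv}(c) gives
\[
\frac{\ell_P'}{\ell_P}=\lambda-\frac{1}{\ell_P}\sum_{h\in P}\kappa_hw_h
\ \ge\ \lambda-\kappa_e=\frac{w_e'}{w_e}.
\]
Thus $(w_e/\ell_P)'(t)\le0$. The right derivative of a maximum of finitely many
differentiable functions is the largest derivative among those attaining the
maximum. So the continuous function $r_e$ has a nonpositive right derivative
everywhere, and it is nonincreasing.
\end{proof}

We use the Picard-Lindel\"of theorem in its usual form \cite[Chapter 2]{Tes}. A
locally Lipschitz vector field on an open set $\Omega$ has a unique maximal
integral curve $w:[0,T)\to\Omega$ from each initial point. If $T<\infty$, this
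curve is not contained in any compact subset of $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Along any solution, summing \eqref{eq:flow} gives $(S-1)'=\lambda\,(S-1)$,
and $\lambda$ is locally bounded by Lemma \ref{lem:curv}(a). So $S-1$ is either
identically zero or never zero, and therefore $S\le1$. In particular the values
of $\gamma$ on $(1,\infty)$ play no role, and we may set them equal to
$\gamma(1)$. By Lemma \ref{lem:curv}(b), the system then has a unique maximal
solution, on an interval $[0,T)$.

Put $R=\sum_h r_h(0)$. Lemma \ref{lem:curv}(a), Lemma \ref{lem:ratio} and
$D\le S\le 1$ give
\[
\lambda-\kappa_e\ \ge\ -2D\sum_{h\in E}r_h-2\ \ge\ -2R-2 .
\]
Hence $w_e(0)\exp(-(2R+2)t)\le w_e(t)\le1$ on $[0,T)$. If $T$ were finite, the
solution would stay in a compact subset of $\Omega$. So $T=\infty$.

(2) An edge with $w_e>d_e$ lies on no shortest path, so deleting it changes no
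distance. Thus, in any order, the deletions at time $0$ remove exactly these
edges and leave a connected graph on which every $r_e$ equals $1$. Apply (1) to
this graph. By Lemma \ref{lem:ratio}, its solution satisfies
$1\le r_e(t)\le r_e(0)=1$ for all $e$ and $t$. So condition (I) is never met
again, and this solution is the whole process.
\end{proof}

The corresponding result of \cite{BLLWY} for the unnormalized flow follows in the
same way. Here the weights may exceed $1$, so we need either the scale
invariance of $\kappa$ assumed in \cite{BLLWY} or regularity of $\gamma$ beyond
$1$.

\begin{corollary}
Suppose in addition that $\kappa$ is invariant under scaling of $w$, or that
$\gamma$ is locally Lipschitz on $(0,\infty)$. Then both parts of Theorem
\ref{thm:main} hold for the system $w_e'=-\kappa_ew_e$, with any
$X_0\in\Omega$.
\end{corollary}

\begin{proof}
The curvature is locally Lipschitz on $\Omega$ by Lemma \ref{lem:curv}(b); in the
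scale invariant case, write $\kappa(w)=\kappa(w/S)$, which involves $\gamma$ only
on $(0,1]$. Lemma \ref{lem:curv}(a) and Lemma \ref{lem:ratio} with $\lambda=0$
give $-2w_e\le w_e'\le2r_e(0)S$. Hence
\[
w_e(0)\exp(-2t)\le w_e(t)\le S(t)\le S(0)\exp(2Rt),
\]
and the solution exists for all time. The proof of (2) is unchanged.
\end{proof}

\section{Conclusions}

Long-time existence and uniqueness for the Ollivier-Lin-Lu-Yau Ricci flow follow
from a union bound for couplings, the triangle inequality for $W$, and the
Picard-Lindel\"of theorem. The same argument shows that if every edge is
initially a shortest path, then every edge remains one. For such initial
weights, the unnormalized flow also solves the modified equation
$w_e'=-\kappa_ed_e$ of \cite{MY1}. The behavior as $t\to\infty$ is a separate
problem, which we have not addressed.

\begin{thebibliography}{99}

\bibitem{BHLY}
S.~Bai, A.~Huang, L.~Lu, and S.-T.~Yau.
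On the sum of Ricci-curvatures for weighted graphs.
\emph{Pure Appl. Math. Q.}, 17(5):1599--1617, 2021.

\bibitem{BLLWY}
S.~Bai, Y.~Lin, L.~Lu, Z.~Wang, and S.-T.~Yau.
Ollivier Ricci-flow on weighted graphs.
\emph{Amer. J. Math.}, 146:1723--1747, 2024. arXiv:2010.01802.

\bibitem{BLL}
S.~Bai, S.~Liu, and X.~Lai.
The weighted Forman and Lin-Lu-Yau Ricci flow on graphs.
arXiv:2601.02673, 2026.

\bibitem{CK}
D.~Cushing and S.~Kamtue.
Long scale Ollivier-Ricci curvature of graphs.
arXiv:1801.10131, 2018.

\bibitem{FL}
Z.~Fathi and S.~Lakzian.
Discrete Ollivier-Ricci curvature.
arXiv:2203.16837, 2022.

\bibitem{Ham}
R.~Hamilton.
Three-manifolds with positive Ricci curvature.
\emph{J. Differential Geom.}, 17:255--306, 1982.

\bibitem{LLY}
Y.~Lin, L.~Lu, and S.-T.~Yau.
Ricci curvature of graphs.
\emph{Tohoku Math. J.}, 63(4):605--627, 2011.

\bibitem{LY}
S.~Liu and Y.~Yang.
Equivalence of Lin--Lu--Yau curvature and 1/2-Ollivier curvature on weighted
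graphs. arXiv:2608.05939, 2026.

\bibitem{MY1}
J.~Ma and Y.~Yang.
A modified Ricci flow on arbitrary weighted graph.
arXiv:2408.09435, 2024.

\bibitem{MY2}
J.~Ma and Y.~Yang.
Evolution of weights on a connected finite graph.
arXiv:2411.06393, 2024.

\bibitem{MW}
F.~M\"unch and R.~K.~Wojciechowski.
Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian
comparison, non-explosion and diameter bounds.
\emph{Adv. Math.}, 356, 2019.

\bibitem{NLLG}
C.-C.~Ni, Y.-Y.~Lin, F.~Luo, and J.~Gao.
Community detection on networks with Ricci flow.
\emph{Sci. Rep.}, 9, 2019.

\bibitem{Oll}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
\emph{J. Funct. Anal.}, 256:810--864, 2009.

\bibitem{Tes}
G.~Teschl.
\emph{Ordinary Differential Equations and Dynamical Systems}.
Graduate Studies in Mathematics 140, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
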